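\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\aW}{\mathring{W}}
\newcommand{\aX}{\mathring{X}}
\newcommand{\x}{\langle x\rangle}
\newcommand{\p}{{\rm p}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Div}{\mathop{\rm div}\nolimits}

\begin{document}

\title{The optimal range of weights for the Navier-Stokes equation in weighted Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all weights for which the Navier-Stokes equation on $\R^d$ is locally well-posed for data in the weighted Sobolev space $W^{m,p}_\delta$, $m>1+\frac dp$. The condition is $\delta+\frac dp>-1$. Thus the velocity may grow like $|x|^\beta$ for any $\beta<1$, where earlier results in these spaces required $\beta<1/2$. Growing solutions are unique up to a change of frame, and rapidly decaying data produce explicit asymptotic terms. The solutions depend continuously on the data and on the viscosity $\nu\ge0$, with no loss of derivatives, and they are global when $d=2$. At the endpoint $\delta+\frac dp=-1$ a generic initial velocity has no solution in the space.
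\end{abstract}

\section{Introduction}\label{sec:intro}
We consider an incompressible fluid that fills $\R^d$, $d\ge2$, and whose initial velocity grows or decays like a power of $|x|$. The velocity $u$ and the pressure $\p$ obey
\begin{equation}\label{eq:NS}
\left\{
\begin{array}{l}
u_t+u\cdot\nabla u=\nu\Delta u-\nabla\p,\quad\Div u=0,\\
u|_{t=0}=u_0.
\end{array}
\right.
\end{equation}
The viscosity $\nu\ge0$ is allowed to vanish, so the Euler equation is included.

Fix $1<p<\infty$. For an integer $m\ge0$ and $\delta\in\R$, the {\em weighted Sobolev space} $W^{m,p}_\delta$ consists of the functions (or tensor fields) with finite norm
\[
\|f\|_{W^{m,p}_\delta}:=\sum_{|\alpha|\le m}\big\|\x^{\delta+|\alpha|}\partial^\alpha f\big\|_{L^p},\qquad\x:=\sqrt{1+|x|^2}.
\]
It contains $C_c^\infty$ as a dense subspace. We put $L^p_\delta:=W^{0,p}_\delta$, write $\aW^{m,p}_\delta$ for the subspace of divergence free vector fields, and let $B(\rho)$ be the open ball of radius $\rho$ about zero in $\aW^{m,p}_\delta$. The relevant parameter is
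\[
\kappa:=\delta+\frac dp,
\]
since for $m>\frac dp$ the elements of $W^{m,p}_\delta$ are $o(|x|^{-\kappa})$ at infinity. Topalov \cite[Theorem 1.1]{Top} solved \eqref{eq:NS} for data in $\aW^{m,p}_\delta$ when $\nu>0$, $m>2+\frac dp$, and $\kappa\ge0$. McOwen and Topalov \cite{MT3} then reached $\kappa>-1/2$, at the cost of eight derivatives. We show that the true threshold is $\kappa=-1$ and that no derivatives are lost.

To state the result, let $\omega=\dd u$, $\omega_{ij}=\partial_iu_j-\partial_ju_i$, be the vorticity 2-form, and let
\begin{equation}\label{eq:Lamb}
(\iota_u\omega)_j:=\sum_iu_i\omega_{ij}=u\cdot\nabla u_j-\tfrac12\partial_j|u|^2 .
\end{equation}
Solutions of \eqref{eq:NS} are understood in the sense of distributions, and {\em no condition is imposed on the pressure}. Equivalently, $u$ is divergence free, $u(0)=u_0$, and
\begin{equation}\label{eq:vort}
\omega_t+L_u\omega=\nu\Delta\omega,
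\end{equation}
where $L_u\omega=\dd\,\iota_u\omega$ is the Lie derivative. If $h\in C^1([0,T],\R^d)$ and $h(0)=\dot h(0)=0$, then the {\em change of frame}
\begin{equation}\label{eq:frame}
u^h(t,x):=u\big(t,x+h(t)\big)-\dot h(t)
\end{equation}
preserves \eqref{eq:vort} and the initial data. For $\kappa<0$ it also preserves $W^{m,p}_\delta$, so a frame has to be chosen. We fix $\phi\in C_c^\infty(\{|x|<1\})$ with $\int\phi=1$, put $\overline v:=\int\phi v\,dx$, and call a solution {\em anchored} if $\overline{u(t)}=\overline{u_0}$ for all $t$.

Finally, let $\chi$ be a smooth radial function that equals $0$ for $|x|\le1$ and $1$ for $|x|\ge2$. Let $\Gamma$ be the fundamental solution of $\Delta$, and let
\[
P_l(x,y):=\sum_{|\alpha|=l}\frac{(-y)^\alpha}{\alpha!}\,\partial^\alpha\Gamma(x)
\]
be the term of degree $l$ in the Taylor series of $\Gamma(x-y)$ at $y=0$.

\begin{Th}\label{th:main}
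Let $m>1+\frac dp$ and $\kappa=\delta+\frac dp>-1$. Given $\rho,\nu_0>0$, there is $T>0$ such that the following holds for all $u_0\in B(\rho)$ and $0\le\nu\le\nu_0$.
\begin{itemize}
\item[(a)] If $-1<\kappa<0$, then \eqref{eq:NS} has a unique anchored solution
\begin{equation}\label{eq:class}
u\in C\big([0,T],W^{m,p}_\delta\big)\cap C^1\big([0,T],W^{m-2,p}_\delta\big).
\end{equation}
The solutions in $C([0,T],W^{m,p}_\delta)$ with data $u_0$ are exactly the fields $u^h$.
\item[(b)] If $0\le\kappa<d+1$, then \eqref{eq:NS} has a unique solution in the class \eqref{eq:class}.
\item[(c)] If $\kappa\ge d+1$, then \eqref{eq:NS} has a unique solution in $C([0,T],W^{m,p}_{-d/p})$. It has the form
\begin{equation}\label{eq:expansion}
u=\chi\sum_{d+1\le k\le\kappa;\,k\in\Z}\nabla\Phi_k+f,
\end{equation}
where $f$ lies in the class \eqref{eq:class} and
\begin{equation}\label{eq:Phi}
\Phi_k(t,x)=-\int_0^t\!\!\int_{\R^d}\nabla_yP_{k-d+1}(x,y)\cdot(\iota_u\omega)(s,y)\,dy\,ds
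\end{equation}
is a $C^1$ curve in the finite dimensional space of harmonic functions on $\R^d\setminus\{0\}$ that are homogeneous of degree $1-k$.
\end{itemize}
The map $(u_0,\nu)\mapsto u$, or $(u_0,\nu)\mapsto(f,(\Phi_k)_k)$ in case (c), is bounded and continuous from $B(\rho)\times[0,\nu_0]$ to these classes. If $\kappa\ge0$ and $\nu>0$ is fixed, this map is Lipschitz in $u_0$, and its value at time $t$ is analytic in $(t,u_0)\in(0,T)\times B(\rho)$, with $u(t)$ or $f(t)$ regarded as an element of $W^{m,p}_\delta$.
\end{Th}

The proof is in Section \ref{sec:proof}. The components of $\nabla\Phi_k$ are harmonic and homogeneous of degree $-k$, so each is $|x|^{-k}$ times a spherical harmonic of degree $k-d+2$. Hence (b) and (c) contain \cite[Theorem 1.1]{Top}, with one derivative fewer and with an existence time that does not shrink as $\nu\to0$. Continuity at $\nu=0$ gives the inviscid limit in the norm of the data, together with the convergence of the asymptotic terms. For $-1/2<\kappa<0$ one can replace the anchoring by the condition $\nabla\p=o(1)$ used in \cite{MT1,MT3} (Remark \ref{rem:pressure}).

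The exponent $1/2$ arises because $u\cdot\nabla u$ has size $|x|^{2\beta-1}$ when $u$ has size $|x|^\beta$. For $\beta>1/2$ there is no reason for the pressure force to vanish at infinity. This affects only the choice of the frame: equation \eqref{eq:vort} needs no more than a Lipschitz velocity, and the vorticity determines the velocity up to a constant as long as $\beta<1$. Our second Theorem shows that the remaining restriction cannot be removed.

\begin{Th}\label{th:sharp}
Let $m>1+\frac dp$ and $\nu\ge0$.
\begin{itemize}
\item[(a)] Let $\kappa=-1$. For all $u_0$ outside a meager subset of $\aW^{m,p}_\delta$, there are no $T>0$ and $u\in L^\infty(0,T;\aW^{m,p}_\delta)$ whose vorticity solves \eqref{eq:vort} with $\omega(0)=\dd u_0$.
\item[(b)] Let $\kappa<-1$. There are times $t_n\to0$ and divergence free $u_{0n}\in C_c^\infty$ with $\|u_{0n}\|_{W^{m,p}_\delta}\to0$, such that \eqref{eq:NS} has a (unique) solution $u_n\in C([0,t_n],W^{m,p}_{-d/p})$ with data $u_{0n}$, and
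\[
\inf_h\sup_{0\le t\le t_n}\|u_n^h(t)\|_{W^{m,p}_\delta}\to\infty .
\]
\end{itemize}
\end{Th}

For $\kappa<-1$ we prove norm inflation and make no claim of non-existence. Uniqueness up to a change of frame also fails in that range, since $u=tAx$ is a solution with zero data for any symmetric traceless matrix $A$.

Next, the lifespan is governed by the vorticity alone.

\begin{Prop}\label{prop:global}
The solution in Theorem \ref{th:main} extends, in the same form, to a maximal interval $[0,T_*)$. If $T_*<\infty$, then $\int_0^{T_*}\|\omega(t)\|_{L^\infty}\,dt=\infty$. In particular, $T_*$ does not depend on the admissible $m$ and $\delta$ for which $u_0\in\aW^{m,p}_\delta$. If $d=2$, then $T_*=\infty$ for all $\kappa>-1$ and $\nu\ge0$.
\end{Prop}

Lastly, the condition $\kappa\ge0$ for Lipschitz dependence is optimal, even when the viscosity is positive.

\begin{Prop}\label{prop:nonuniform}
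In case (a) of Theorem \ref{th:main}, for any $\rho>0$ and $0\le\nu\le\nu_0$ there are $u_{0n},\tilde u_{0n}\in B(\rho)$ with $\|u_{0n}-\tilde u_{0n}\|_{W^{m,p}_\delta}\to0$ whose anchored solutions satisfy
\[
\liminf_{n\to\infty}\|u_n(t)-\tilde u_n(t)\|_{W^{m,p}_\delta}>0,\qquad 0<t\le T.
\]
The same holds in any other frames in which the two sequences of solutions are bounded in $C([0,T],W^{m,p}_\delta)$.
\end{Prop}

Theorem \ref{th:sharp} and Proposition \ref{prop:nonuniform} are established in Section \ref{sec:sharp}. The facts about weighted spaces that we use are in Appendix \ref{ap:spaces}.

\medskip

We end with a comparison with earlier work. The closest results are those of McOwen and Topalov. The Euler equation is treated in \cite{MT1} for $m>1+\frac dp$ and $\kappa>-1/2$. The theorem in \cite{Top} is deduced from well-posedness in asymptotic spaces \cite{MT2}, and we borrow from \cite{Top} the idea of obtaining the expansion from the persistence of the decay of the vorticity. In \cite{MT3} the Navier-Stokes equation and its inviscid limit are studied for $-1/2<\kappa<d+1$ by a Lie-Trotter formula. There the data lie in $W^{m+8,p}_\delta$, $m>2+\frac dp$, and the dependence on the data and on $\nu$ is continuous in $W^{m,p}_\delta$. Far-field expansions of localized solutions were also found in \cite{DS,BV,KR,CQX}, in the last paper on the whole interval of existence. We claim no novelty for the shape of the terms in \eqref{eq:expansion}.

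For the planar Euler equation, growing solutions are constructed in \cite{BMP} under a condition that links the growth to the integrability of $\omega$, in \cite{CozziK,CobbK} for bounded vorticity and growth below $|x|^{1/2}$, and in \cite{EJ} for linear growth under rotational symmetry. Our vorticities decay at infinity, so we do not address merely bounded vorticity. Chae and Wolf \cite{CW} solve the Euler equation locally in a Campanato type space that admits linear growth, fixing the frame by $u(t,0)=0$; our anchoring is an averaged form of their condition. For $\nu=0$, then, the point of our results is the behavior in the scale $W^{m,p}_\delta$ and not the bare existence of growing solutions. For $\nu>0$, linearly growing flows are known as perturbations of a prescribed linear or stationary field \cite{HRS,SU}. To our knowledge, well-posedness of the Navier-Stokes equation in $W^{m,p}_\delta$ for $-1<\kappa\le-1/2$, the removal of the loss of derivatives in \cite{MT3}, Theorem \ref{th:sharp}, and Proposition \ref{prop:nonuniform} for $\nu>0$ have not been obtained before.

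Several tools are classical. The role of \eqref{eq:frame} in uniqueness is known from \cite{Kuk}. The potential estimates are of the type proved in \cite{McO}, and a Biot-Savart law with a subtracted kernel appears, for example, in \cite{Gal}. We also use the commutator argument of Friedrichs and DiPerna-Lions \cite{DL}, Kato's approach to continuous dependence \cite{Kato}, the parameter trick for analyticity \cite{Ang}, and the logarithmic estimate of \cite{BKM}. Proposition \ref{prop:nonuniform} adapts the translation mechanism of \cite{HM}, with large distances in place of high frequencies.

\section{The vorticity equation with a given drift}\label{sec:linear}
This Section contains the linear theory for drifts of at most linear growth. From now on $m>1+\frac dp$, so $m\ge2$. It is convenient to index the spaces by the rate of decay:
\[
X^k_a:=W^{k,p}_{a-d/p},\qquad\|\cdot\|_{k,a}:=\|\cdot\|_{X^k_a}.
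\]
Thus $W^{m,p}_\delta=X^m_\kappa$, the spaces shrink as $a$ grows, and $\partial_j:X^{k+1}_a\to X^k_{a+1}$ is bounded. For a vector field $b$ we set
\[
\Lambda(b):=\|\nabla b\|_{L^\infty}+\|\x^{-1}b\|_{L^\infty},\qquad D_{b,\nu}:=\partial_t+b\cdot\nabla-\nu\Delta,
\]
where $b\cdot\nabla z$ means $\Div(bz)-z\Div b$. By Lemma \ref{lem:basic}(i), $\Lambda(b)\le C\|b\|_{m,-1}$.

\begin{Lem}\label{lem:scalar}
Let $1<q<\infty$ and $\gamma\in\R$, and let $\|\cdot\|$ be the norm of $L^q_\gamma$. Suppose that $\Lambda(b)\in L^\infty(0,T)$, $z\in L^\infty(0,T;L^q_\gamma)$, and $D_{b,\nu}z=g\in L^1(0,T;L^q_\gamma)$.
\begin{itemize}
\item[(i)] We have $z\in C([0,T],L^q_\gamma)$ and
\[
\|z(t)\|\le\|z(0)\|+\int_0^t\Big(C\big(\Lambda(b)+\nu\big)\|z\|+\|g\|\Big)\,ds
\]
with $C=C(d,q,\gamma)$. If $\gamma=0$ and $\Div b=0$, one can take $C=0$.
\item[(ii)] Let $(b_n,\nu_n,z_n,g_n)$ satisfy the same assumptions, with $\Lambda(b_n)$ uniformly bounded, $b_n\to b$ locally uniformly on $[0,T]\times\R^d$, and $\nu_n\to\nu$. Then, uniformly in $t\in[0,T]$,
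\[
\|z_n(t)-z(t)\|\le C\|z_n(0)-z(0)\|+C\int_0^t\|g_n-g\|\,ds+o(1),\qquad n\to\infty .
\]
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:scalar}]
Call $z$ {\em regular} if $z\in W^{1,1}(0,T;C^2)$ and $z$ has compact support. For such $z$, convexity gives $D_{b,\nu}|z|^q\le q|z|^{q-1}|g|$ in the sense of distributions. We integrate this against $w:=\x^{\gamma q}$ and use $|\Div(bw)|\le C\Lambda(b)w$ and $|\Delta w|\le Cw$. This proves (i) for regular $z$.

In general, the equation shows that $z$ has a weakly continuous representative $[0,T]\to L^q_\gamma$. Let $J_\ep=j_\ep*$ be a standard mollifier in $x$. Then $D_{b,\nu}J_\ep z=J_\ep g+r_\ep$, where
\[
r_\ep(x)=\int\big(b(x)-b(y)\big)\cdot\nabla j_\ep(x-y)\,z(y)\,dy+J_\ep(z\Div b)(x).
\]
At almost every time, $\|r_\ep\|\le C\|\nabla b\|_{L^\infty}\|z\|$ for $\ep\le1$. Since $r_\ep\to0$ when $z\in C_c^\infty$, density and dominated convergence give $r_\ep\to0$ in $L^1(0,T;L^q_\gamma)$. Next let $\psi_R:=1-\chi(\cdot/R)$, $R\ge1$. The commutator $[D_{b,\nu},\psi_R]J_\ep z$ vanishes for $|x|\le R$ and is bounded pointwise by $C(\Lambda(b)+\nu)(|J_\ep z|+|\nabla J_\ep z|)$. For fixed $\ep$ it therefore tends to zero in $L^1(0,T;L^q_\gamma)$ as $R\to\infty$. Hence there are regular functions $z^j=\psi_{R_j}J_{\ep_j}z$ such that $z^j(t)\to z(t)$ for every $t$ and $D_{b,\nu}z^j\to g$ in $L^1(0,T;L^q_\gamma)$. By the regular case and Gronwall's inequality, $(z^j)$ is Cauchy in $C([0,T],L^q_\gamma)$, and (i) follows in the limit.

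For (ii), apply (i) and Gronwall's inequality to
\[
D_{b_n,\nu_n}(z_n-z^j)=(g_n-g)+(g-D_{b,\nu}z^j)+(D_{b,\nu}-D_{b_n,\nu_n})z^j .
\]
For fixed $j$ the last term tends to zero in $L^1(0,T;L^q_\gamma)$ as $n\to\infty$. The middle term and $z^j-z$ are small when $j$ is large.
\end{proof}

We now consider, for a differential form $\eta$ of any degree, the equation
\begin{equation}\label{eq:linear}
\eta_t+L_b\eta=\nu\Delta\eta+g .
\end{equation}
In coordinates, $L_b\eta$ is $b\cdot\nabla\eta$ plus a bilinear expression in $\nabla b$ and $\eta$. Since $m-1>\frac dp$, Lemma \ref{lem:basic}(ii) gives
\begin{equation}\label{eq:Lie}
\|L_b\eta\|_{m-2,a}\le C\|b\|_{m-1,-1}\|\eta\|_{m-1,a}.
\end{equation}

\begin{Prop}\label{prop:linear}
Let $a\in\R$, and let $b\in L^\infty(0,T;X^m_{-1})$ have norm at most $M$.
\begin{itemize}
\item[(i)] Let $0\le k\le m-1$ and $g\in L^1(0,T;X^k_a)$. Any solution $\eta\in L^\infty(0,T;X^k_a)$ of \eqref{eq:linear} belongs to $C([0,T],X^k_a)$, and
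\[
\|\eta(t)\|_{k,a}\le e^{C(M+\nu)t}\Big(\|\eta(0)\|_{k,a}+\int_0^t\|g\|_{k,a}\,ds\Big).
\]
\item[(ii)] For $g=0$ and any $\eta_0\in X^{m-1}_a$ there is a unique solution $\eta\in C([0,T],X^{m-1}_a)$ with $\eta(0)=\eta_0$. It is closed if $\eta_0$ is closed.
\item[(iii)] Let $\eta_n$ be the solutions in (ii) for $(b_n,\nu_n,\eta_{0n})$. Suppose that $(b_n)$ is bounded in $L^\infty(0,T;X^m_{-1})$, $b_n\to b$ locally uniformly, $\nu_n\to\nu$, and $\eta_{0n}\to\eta_0$ in $X^{m-1}_a$. Then, uniformly in $t$,
\[
\|\eta_n(t)-\eta(t)\|_{m-1,a}\le C\int_0^t\|b_n-b\|_{m,-1}\,ds+o(1).
\]
\end{itemize}
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:linear}]
For $|\alpha|\le k$ the Leibniz rule gives
\begin{equation}\label{eq:differentiated}
D_{b,\nu}\,\partial^\alpha\eta=\partial^\alpha g+R_\alpha(b,\eta),
\end{equation}
where $R_\alpha$ is a linear combination of products of components of $\partial^{\alpha'}\nabla b$ and $\partial^{\alpha''}\eta$ with $|\alpha'|+|\alpha''|=|\alpha|$. By Lemma \ref{lem:basic}(ii),
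\begin{equation}\label{eq:R}
\|R_\alpha(b,\eta)\|_{0,a+|\alpha|}\le C\|\nabla b\|_{m-1,0}\|\eta\|_{k,a}.
\end{equation}
To get (i), apply Lemma \ref{lem:scalar}(i) to \eqref{eq:differentiated} in $X^0_{a+|\alpha|}$, sum over $\alpha$ and the components, and use Gronwall's inequality. Item (iii) follows in the same way from Lemma \ref{lem:scalar}(ii), \eqref{eq:R}, and
\[
R_\alpha(b_n,\eta_n)-R_\alpha(b,\eta)=R_\alpha(b_n,\eta_n-\eta)+R_\alpha(b_n-b,\eta).
\]

For (ii), choose smooth compactly supported fields $b_n$ that are bounded in $L^\infty(0,T;X^m_{-1})$ and converge to $b$ in $L^1(0,T;X^m_{-1})$. Choose also $\eta_{0n}\in C_c^\infty$ converging to $\eta_0$. The corresponding linear parabolic (or, for $\nu=0$, transport) systems have classical solutions that are Schwartz functions of $x$, uniformly in $t$. By (i) these are bounded in $L^\infty(0,T;X^{m-1}_a)$, and by \eqref{eq:Lie} any weak-$*$ limit point solves the required problem. Continuity and uniqueness follow from (i). Since $\dd$ commutes with $L_b$ and $\Delta$, the form $\dd\eta$ also solves \eqref{eq:linear} with $g=0$. By (i) with $k=0$, it vanishes if $\dd\eta_0=0$.
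\end{proof}

\section{Proof of Theorem \ref{th:main} and Proposition \ref{prop:global}}\label{sec:proof}
The nonlinear problem has to be solved only for growing data. All other weights are then reached through the linear theory. We use the operators $G$ and $K$ from Lemma \ref{lem:potential} and Corollary \ref{coro:BS}.

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
For later use we denote the weight by $\sigma\in(-1,0)$ instead of $\kappa$, and we put $a:=\sigma+1$.

{\em Step 1: existence and uniqueness.} Let $C_0$ be such that $\|\dd u_0\|_{m-1,a}\le C_0\rho$ on $B(\rho)$. Let $\mathcal S$ be the set of curves of closed 2-forms $\omega\in C([0,T],X^{m-2}_a)$ with $\|\omega(t)\|_{m-1,a}\le2C_0\rho$ for all $t$. By weak lower semicontinuity of the norm, $\mathcal S$ is closed in $C([0,T],X^{m-2}_a)$. For $\omega\in\mathcal S$ the field
\[
b:=\overline{u_0}+K\omega
\]
satisfies $\|b(t)\|_{m,-1}\le\|b(t)\|_{m,\sigma}\le C\rho$. Let $\eta$ be the solution in Proposition \ref{prop:linear}(ii) with drift $b$ and data $\dd u_0$. If $T=T(\rho,\nu_0)$ is small, then $\eta\in\mathcal S$.

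Let $\omega_1,\omega_2\in\mathcal S$ have images $\eta_1,\eta_2$. Then $\eta_1-\eta_2$ solves \eqref{eq:linear} with drift $b_1$, zero data, and $g=-L_{K(\omega_1-\omega_2)}\eta_2$. Proposition \ref{prop:linear}(i), \eqref{eq:Lie}, and Corollary \ref{coro:BS} give
\begin{equation}\label{eq:contraction}
\|\eta_1(t)-\eta_2(t)\|_{m-2,a}\le C\rho\int_0^t\|\omega_1-\omega_2\|_{m-2,a}\,ds .
\end{equation}
After decreasing $T$, the map $\omega\mapsto\eta$ is a contraction. Its fixed point lies in $C([0,T],X^{m-1}_a)$. By Corollary \ref{coro:BS}, $u:=\overline{u_0}+K\omega$ is an anchored solution in $C([0,T],X^m_\sigma)$ with data $u_0$, and its norm is at most $C\rho$. Conversely, every anchored solution in this class satisfies $u=\overline{u_0}+K\dd u$. The argument for \eqref{eq:contraction} and Gronwall's inequality then give uniqueness on any time interval.

{\em Step 2: the time derivative.} Choose $\sigma<\tau<\min(0,2\sigma+1)$. The field $F:=\iota_u\omega$ is continuous with values in $X^{m-1}_{2\sigma+1}\subseteq X^{m-1}_\tau$. Hence
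\[
w:=\nu\Delta u-F+G(\Div F)\in C([0,T],X^{m-2}_\tau).
\]
We have $\Div w=0$ and, by \eqref{eq:vort}, $\dd w=\omega_t$. The two sides of
\begin{equation}\label{eq:ut}
u(t)-u_0=\int_0^t(w-\overline w)\,ds
\end{equation}
have the same curl, the same divergence, and the same average against $\phi$. They agree by Lemma \ref{lem:basic}(v), and \eqref{eq:class} follows. Moreover, $u(t)-u_0$ is bounded both in $X^0_\tau$ and in $X^m_\sigma$. By Lemma \ref{lem:basic}(i) there is $\ep>0$ such that
\begin{equation}\label{eq:gain}
|u(t,x)-u_0(x)|\le C\x^{-\sigma-\ep},
\end{equation}
uniformly for $u_0\in B(\rho)$, $\nu\le\nu_0$, and $t\le T$.

{\em Step 3: continuity.} Let $(u_{0n},\nu_n)\to(u_0,\nu)$. The solutions $u_n$ are bounded in the class \eqref{eq:class}, and on any ball $W^{m,p}$ embeds compactly in $C^1$. By the Arzel\`a-Ascoli theorem, every subsequence has a further subsequence that converges locally uniformly, with its first derivatives in $x$, to some $v\in L^\infty(0,T;X^m_\sigma)$. The limit is divergence free, $v(0)=u_0$, $\overline{v(t)}=\overline{u_0}$, and its vorticity solves \eqref{eq:vort}. Proposition \ref{prop:linear}(i) shows that $v=\overline{u_0}+K\dd v\in C([0,T],X^m_\sigma)$, so $v=u$ by Step 1. Thus $u_n\to u$ locally uniformly, and Proposition \ref{prop:linear}(iii) yields
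\[
\|u_n(t)-u(t)\|_{m,\sigma}\le C\|\omega_n(t)-\omega(t)\|_{m-1,a}+o(1)\le C\int_0^t\|u_n-u\|_{m,\sigma}\,ds+o(1).
\]
Hence $u_n\to u$ in $C([0,T],X^m_\sigma)$. The time derivatives converge by \eqref{eq:ut}.

{\em Step 4: other frames.} By Lemma \ref{lem:basic}(vi), each $u^h$ lies in $C([0,T],X^m_\sigma)$. Let $v$ be any solution in this space with data $u_0$. The equation
\[
\dot h(t)=\int\phi(x)\,v\big(t,x+h(t)\big)\,dx-\overline{u_0},\qquad h(0)=0,
\]
has a right side that is continuous in $t$ and globally Lipschitz in $h$. Its solution is $C^1$ on $[0,T]$, and $\dot h(0)=0$. The solution $v^h$ is anchored, so $v^h=u$ and $v=u^{-h}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(b),(c)]
Let $\kappa\ge0$. Fix $\sigma\in(-1,0)$ and
\[
\kappa<\tau<\min\big(\lfloor\kappa\rfloor+1,\ \kappa+1+\sigma\big).
\]
Let $\HH$ be the span of the fields $\chi\nabla\partial^\alpha\Gamma$ with $d-1+|\alpha|\le\kappa$. This finite dimensional space lies in $X^m_0$ and meets $X^0_\kappa$ only in zero. Put $Y^k:=X^k_\kappa\oplus\HH$. The curl, divergence, and Laplacian of an element of $\HH$ belong to $C_c^\infty$. Hence, by Lemma \ref{lem:basic}(iv), for $v\in Y^0$,
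\begin{equation}\label{eq:Y}
\|v\|_{Y^m}\le C\big(\|v\|_{Y^0}+\|\dd v\|_{m-1,\kappa+1}+\|\Div v\|_{m-1,\kappa+1}\big).
\end{equation}
Since $\tau$ is positive and is not an integer, Lemma \ref{lem:potential}(ii) shows that the Leray projection
\begin{equation}\label{eq:Leray}
\PP:X^{m-1}_\tau\to X^{m-1}_\tau\oplus\HH,\qquad\PP F:=F-\nabla\Gamma*\Div F,
\end{equation}
is bounded. It satisfies $\dd\,\PP F=\dd F$ and $\Div\PP F=0$.

{\em Step 1: the decaying solution.} Let $v\in C([0,T],X^m_\sigma)$ be the anchored solution with data $u_0$. By Proposition \ref{prop:linear}(ii), the linear equation with drift $v$ and data $\dd u_0$ has a solution in $X^{m-1}_{\kappa+1}$. By uniqueness in $X^{m-1}_{\sigma+1}$ this solution is $\dd v$. Thus
\begin{equation}\label{eq:v}
v\in C([0,T],X^m_\sigma),\qquad\dd v\in C([0,T],X^{m-1}_{\kappa+1}).
\end{equation}
By part (a) and Proposition \ref{prop:linear}(i),(iii), both are bounded and continuous functions of $(u_0,\nu)$.

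We have $\Delta v_j=\sum_i\partial_i(\dd v)_{ij}\in X^{m-2}_{\kappa+2}$ and $\iota_v\dd v\in X^{m-1}_{\kappa+1+\sigma}\subseteq X^{m-1}_\tau$. Therefore
\[
A(v):=\nu\Delta v-\PP(\iota_v\dd v)\in C\big([0,T],X^{m-2}_\tau\oplus\HH\big).
\]
Comparing curls and divergences, as for \eqref{eq:ut}, we find that any solution satisfying \eqref{eq:v} obeys
\begin{equation}\label{eq:c}
v(t)=u_0+\int_0^tA(v)\,ds+c(t)
\end{equation}
with $c(t)\in\R^d$. Averaging against $\phi$ shows that $c$ is continuous and $c(0)=0$. Put $h(t):=\int_0^tc\,ds$ and $u:=v^h$. By Lemma \ref{lem:basic}(vi), $u$ also satisfies \eqref{eq:v}. Moreover,
\[
u(t)-u_0=\big(u_0(\cdot+h(t))-u_0\big)+\Big(\int_0^tA(v)\,ds\Big)(\cdot+h(t))\in X^0_0 .
\]
Since $X^0_0$ contains no non-zero constants, the identity \eqref{eq:c} for $u$ reads
\begin{equation}\label{eq:projected}
u(t)=u_0+\int_0^t\big(\nu\Delta u-\PP(\iota_u\omega)\big)\,ds .
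\end{equation}
Hence $u\in C^1([0,T],Y^{m-2})$, and $u\in C([0,T],Y^m)$ by \eqref{eq:Y}. Each operation in the passage from $(v,\dd v)$ to $u$ is continuous and is bounded on bounded sets. So $u$ is a bounded and continuous function of $(u_0,\nu)$ with values in these two spaces.

By part (a), any other solution in $C([0,T],X^m_0)$ is obtained from $u$ by a change of frame. Both solutions vanish at infinity, so this change of frame is trivial. This proves uniqueness.

{\em Step 2: the asymptotic terms.} Let $F:=\iota_u\omega$. By \eqref{eq:projected} and Lemma \ref{lem:potential}(ii), the component of $u(t)$ in $\HH$ is
\[
\chi\sum_{0\le l\le\kappa-d+1}\nabla_x\int_0^t\!\!\int P_l(x,y)\Div F(s,y)\,dy\,ds=\chi\sum_{d-1\le k\le\kappa}\nabla\Phi_k,
\]
with $\Phi_k$ given by \eqref{eq:Phi}. The integration by parts is justified by the density of $C_c^\infty$ in $X^{m-1}_\tau$. As $P_0$ is independent of $y$, we have $\Phi_{d-1}=0$. The term $\Phi_d$ occurs only if $\kappa\ge d$, and it involves only $\int F\,dy$. In that case $F\in L^1$, $u=O(|x|^{1-d})$, and $F=\Div(u\otimes u-\frac12|u|^2I)$ by \eqref{eq:Lamb}. The divergence theorem gives $\int F\,dy=0$, so $\Phi_d=0$. This proves (b) and (c).

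{\em Step 3: Lipschitz and analytic dependence.} Fix $\nu>0$ and complexify the spaces. For $\lambda\in\mathbb C$ with $|\lambda-1|<1/2$, let $S_\lambda(t):=e^{\lambda\nu t\Delta}$ be convolution with the complex Gaussian. By Young's inequality and the inequality $\x^\gamma\le C\langle x-y\rangle^{|\gamma|}\langle y\rangle^\gamma$, the operators $S_\lambda(t)$ and $t^{1/2}\nabla S_\lambda(t)$, $0<t\le T$, are uniformly bounded on every $X^k_a$, and $S_\lambda$ is strongly continuous on $[0,T]$. For $H\in\HH$ we have
\[
S_\lambda(t)H=H+\lambda\nu\int_0^tS_\lambda(s)\Delta H\,ds,\qquad\Delta H\in C_c^\infty,
\]
so $S_\lambda$ is also bounded and strongly continuous on $Y^k$.

For $u,v\in Y^m\subseteq X^m_0$ the field $F=\iota_u\dd v$ lies in $X^{m-1}_{\kappa+1}$. This is where $\kappa\ge0$ is needed. The field $S_\lambda(t)\PP F$ is divergence free and has curl $\dd S_\lambda(t)F$. Hence \eqref{eq:Y} and \eqref{eq:Leray} give
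\begin{equation}\label{eq:bilinear}
\|S_\lambda(t)\PP(\iota_u\dd v)\|_{Y^m}\le Ct^{-1/2}\|u\|_{Y^m}\|v\|_{Y^m}.
\end{equation}
For $0<t_0\le T$ and $u\in C([0,t_0],Y^m)$ define
\[
\Psi(\lambda,u_0,u)(t):=u(t)-S_\lambda(t)u_0+\lambda\int_0^tS_\lambda(t-s)\PP(\iota_u\dd u)(s)\,ds .
\]
By \eqref{eq:projected} and Duhamel's formula, our solution satisfies $\Psi(1,u_0,u)=0$. We subtract two such identities and use \eqref{eq:bilinear}, the uniform bound from Step 1, and Gronwall's inequality for the kernel $(t-s)^{-1/2}$. This gives Lipschitz dependence in $C([0,T],Y^m)$, and then in $C^1([0,T],Y^{m-2})$ by \eqref{eq:projected}.

The map $\Psi$ takes values in $C([0,t_0],Y^m)$. It is a bounded polynomial in $(u_0,u)$, and it is holomorphic in $\lambda$ because the $\lambda$-derivatives of the kernel satisfy Gaussian bounds of the same form. Its differential in $u$ is $I+V$, where $V$ is a Volterra operator with kernel $O((t-s)^{-1/2})$. Then $\|V^n\|\le C^n/\sqrt{n!}$, so $I+V$ is invertible. Let $t_0<T$. For real $\lambda$ near $1$, the curve $t\mapsto u(\lambda t;u_0)$ is a zero of $\Psi(\lambda,u_0,\cdot)$ that depends continuously on $(\lambda,u_0)$. By the implicit function theorem it depends analytically on $(\lambda,u_0)$. Evaluation at $t=t_0$ completes the proof.
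\end{proof}

\begin{Rem}\label{rem:pressure}
For $-1/2<\kappa<0$, the construction in Step 1 works with $\sigma=\kappa$, $\tau=2\kappa+1\in(0,1)$, and $\HH=\{0\}$. It gives a solution in the class \eqref{eq:class}, continuous in $(u_0,\nu)$, for which $\nabla\p=\PP(\iota_u\omega)-u\cdot\nabla u\in X^{m-1}_\tau$. In particular, $\nabla\p=o(1)$ at infinity. A change of frame adds $\ddot h$ to the translated pressure gradient, so no other frame has this property.
\end{Rem}

\begin{proof}[Proof of Proposition \ref{prop:global}]
The passage from the anchored to the decaying solution did not use the smallness of $T$, and it leaves $\|\omega\|_{L^\infty}$ unchanged. It is therefore enough to consider the maximal anchored solution in $X^m_\sigma$, $-1<\sigma<0$. Put $a:=\sigma+1$ and $N(t):=\|\omega(t)\|_{m-1,a}$. Then $\|\nabla u\|_{m-1,a}\le CN$. By Lemma \ref{lem:basic}(iii), for $|\alpha|\le m-1$,
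\[
\|R_\alpha(u,\omega)\|_{0,a+|\alpha|}\le C\|\nabla u\|_{L^\infty}N .
\]
Also, $\Lambda(u)\le C(|\overline{u_0}|+\|\nabla u\|_{L^\infty})$ because $u$ is anchored. Lemma \ref{lem:scalar}(i), applied to \eqref{eq:differentiated}, and \eqref{eq:log} now give
\[
N(t)\le N(0)+C\int_0^t\big(1+\|\omega\|_{L^\infty}\big)\,N\log(e+N)\,ds .
\]
If $T_*$ and $\int_0^{T_*}\|\omega\|_{L^\infty}dt$ are both finite, then $N$, and hence $\|u\|_{m,\sigma}$, is bounded on $[0,T_*)$. Theorem \ref{th:main}(a) then extends the solution beyond $T_*$, a contradiction.

By uniqueness in a space containing both, the solutions for two choices of $(m,\delta)$ agree up to a change of frame on their common interval. So the criterion shows that their lifespans are equal. If $d=2$, then \eqref{eq:vort} becomes $D_{u,\nu}\omega=0$. For $q>2/a$ we have $\omega\in C([0,T_*),L^q)$, and Lemma \ref{lem:scalar}(i) gives $\|\omega(t)\|_{L^q}\le\|\omega(0)\|_{L^q}$. Letting $q\to\infty$, we see that $\|\omega(t)\|_{L^\infty}$ is bounded. Hence $T_*=\infty$.
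\end{proof}

\section{The sharpness of the thresholds}\label{sec:sharp}
Theorem \ref{th:sharp} rests on the fact that fluid moving in an annulus at once creates a strain in the region that the annulus encloses.

\begin{Lem}\label{lem:strain}
There is a divergence free $v_0\in C_c^\infty(\{1<|y|<2\})$, of arbitrarily small $W^{m,p}$-norm, with the following property. If $v^0$ is the solution in $X^m_0$ of the Euler equation with data $v_0$, then for some $c,r,s_0>0$,
\begin{equation}\label{eq:strain}
|\nabla v^0(s,y)|\ge cs\qquad\text{for }|y|\le r,\ 0\le s\le s_0 .
\end{equation}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:strain}]
By Theorem \ref{th:main}(b) with a large regularity exponent, $\partial_s\nabla v^0$ is continuous for small $s$. Since $\nabla v_0=0$ near the origin, it suffices to arrange that $\partial_s\nabla v^0(0,0)\ne0$. By \eqref{eq:projected} and \eqref{eq:Lamb}, for $|y|<1$ we have $\partial_sv^0(0,y)=\sum_{i,j}\big(\nabla\partial_i\partial_j\Gamma*(v_{0i}v_{0j})\big)(y)$. Thus
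\begin{equation}\label{eq:hessian}
\partial_s\nabla v^0(0,0)=\sum_{i,j}\int\nabla^2\partial_i\partial_j\Gamma(z)\,v_{0i}(z)v_{0j}(z)\,dz .
\end{equation}
Let $w:=(\partial_2\psi,-\partial_1\psi,0,\dots,0)$, where $\psi\in C_c^\infty$ and $\|\partial_1\psi\|_{L^2}\ne\|\partial_2\psi\|_{L^2}$. The matrix $Q_{ij}:=\int w_iw_j$ is not a multiple of the identity. Hence
\[
\sum_{i,j}Q_{ij}\partial_i\partial_j\Gamma(z)=c_d\,\frac{({\rm tr}\,Q)|z|^2-d\,Qz\cdot z}{|z|^{d+2}}
\]
is a non-zero function, homogeneous of degree $-d$. Its Hessian is non-zero at some $z_0$ with $|z_0|=3/2$. For $v_0:=w((\cdot-z_0)/\ell)$, the right side of \eqref{eq:hessian} divided by $\ell^d$ tends to this Hessian as $\ell\to0$. So for small $\ell$ any non-zero multiple of $v_0$ has the required property.
\end{proof}

We will also use that, for $f$ supported in a fixed annulus about the origin,
\begin{equation}\label{eq:scaling}
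\|f(\cdot/R)\|_{m,a}\le CR^a\|f\|_{W^{m,p}},\qquad R\ge1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
(a) Let $E_n$ be the set of $u_0\in\aX^m_{-1}$ for which a field $u$ as in the statement exists with $T=1/n$ and norm at most $n$. It suffices to show that each $E_n$ is nowhere dense. Suppose that the closure of $E_n$ contains a ball centered at $u_*$. By \eqref{eq:scaling} we can take $v_0$ in Lemma \ref{lem:strain} so small that $u_*+Rv_0(\cdot/R)$ lies in this ball for all $R\ge1$. Choose $u_0^R\in E_n$ within distance $1/R$ of this field, let $u^R$ be a corresponding solution on $[0,T]$, $T=1/n$, and put
\[
v^R(t,y):=R^{-1}u^R(t,Ry),\qquad\zeta^R:=\dd v^R .
\]
Then $\zeta^R_t+\dd\,\iota_{v^R}\zeta^R=\nu R^{-2}\Delta\zeta^R$. For almost every $t$, with $C$ independent of $R$, we have $|\nabla v^R|\le C$, $|v^R|\le C(|y|+1/R)$, and
\[
\sum_{1\le|\alpha|\le m}\int_{|y|>1/R}|y|^{(|\alpha|-1)p-d}\,|\partial^\alpha v^R|^p\,dy\le C .
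\]
Since $\nabla u_*$ vanishes at infinity, $\zeta^R(0)\to\dd v_0$ locally uniformly on $\R^d\setminus\{0\}$.

Along a sequence $R\to\infty$, the fields $v^R$ and their gradients converge weak-$*$ in $L^\infty_{\rm loc}$ to a divergence free field $v$ and its gradient. On each annulus, $\zeta^R$ is bounded in $L^\infty(0,T;W^{m-1,p})$ and $\zeta^R_t$ is bounded in $L^\infty(0,T;W^{-2,p})$. As $m-1>\frac dp$, the Arzel\`a-Ascoli theorem shows that $\zeta^R\to\zeta:=\dd v$ locally uniformly on $[0,T]\times(\R^d\setminus\{0\})$. The forms $\zeta^R$ are uniformly bounded, so we can pass to the limit in the equation on all of $\R^d$:
\[
\zeta_t+\dd\,\iota_v\zeta=0,\qquad\zeta(0)=\dd v_0 .
\]
The bounds pass to the limit as well. In particular, for almost every $t$,
\begin{equation}\label{eq:limit}
|\nabla v|\le C,\qquad|v|\le C|y|,\qquad\int_{\R^d}|y|^{-d}\,|\nabla v(t,y)|^p\,dy\le C .
\end{equation}

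The flow $\varphi_t$ of $v$ is bi-Lipschitz, and $e^{-Ct}|y|\le|\varphi_t(y)|\le e^{Ct}|y|$. Away from $y=0$, the form $\zeta$ is of class $W^{1,p}_{\rm loc}$ in $(t,y)$ and solves $\zeta_t+L_v\zeta=0$. By the chain rule, $|\frac{d}{dt}\zeta(t,\varphi_t(y))|\le C|\zeta(t,\varphi_t(y))|$ for almost every $y$. Hence the forms $\zeta(t)$ are supported in one fixed annulus, and $\zeta\in L^\infty(0,T;X^{m-1}_{1/2})$.

For almost every $t$ the field $v-K\zeta$ is harmonic, and by \eqref{eq:limit} its gradient lies in $X^0_0$. Lemma \ref{lem:basic}(v) and $v(t,0)=0$ give
\[
v=K\zeta-(K\zeta)|_{y=0}\in L^\infty(0,T;X^m_{-1/2}).
\]
By Proposition \ref{prop:linear}(i), $\zeta\in C([0,T],X^{m-1}_{1/2})$. So $v\in C([0,T],X^m_{-1/2})$ is a solution of the Euler equation with data $v_0$. By Theorem \ref{th:main}(a), $v=(v^0)^h$ for small $t$ and some $h$. Now \eqref{eq:strain} gives $\nabla v(t,0)=\nabla v^0(t,h(t))\ne0$ for all small $t>0$. Since $\nabla v(t,\cdot)$ is continuous, the integral in \eqref{eq:limit} diverges for these $t$. This contradiction proves (a).

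(b) Let $v_0$ be as in Lemma \ref{lem:strain}. For $0\le\mu\le1$, let $v^\mu$ be the solution in $X^m_0$ with data $v_0$ and viscosity $\mu$. By Theorem \ref{th:main}, these solutions exist on a common interval, $|v^\mu|\le C_1$ there, and $\nabla v^\mu\to\nabla v^0$ uniformly as $\mu\to0$. Decrease $s_0$ so that it lies in this interval and $(C_1+1)s_0\le r$. Fix $1<\gamma<-\kappa$, and for large $R$ put
\[
u^R(t,x):=R^\gamma v^\mu\big(R^{\gamma-1}t,x/R\big),\qquad\mu:=\nu R^{-1-\gamma},\qquad t_R:=s_0R^{1-\gamma}.
\]
Then $u^R$ solves \eqref{eq:NS} with viscosity $\nu$ on $[0,t_R]$. We have $t_R\to0$ and, by \eqref{eq:scaling}, $\|u^R(0)\|_{m,\kappa}\le CR^{\gamma+\kappa}\to0$.

Suppose that, along a sequence $R\to\infty$, there are frames $h=h_R$ in which $\|(u^R)^h(t)\|_{m,\kappa}$ is uniformly bounded on $[0,t_R]$. Then $(u^R)^h$ and its gradient are uniformly bounded at $x=0$. By \eqref{eq:frame}, $|\dot h|\le C_1R^\gamma+C$, so $|h(t_R)|\le rR$ for large $R$. But then \eqref{eq:strain} gives
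\[
|\nabla(u^R)^h(t_R,0)|=R^{\gamma-1}\big|\nabla v^\mu\big(s_0,h(t_R)/R\big)\big|\ge\tfrac12cs_0R^{\gamma-1}\to\infty,
\]
a contradiction.
\end{proof}

For the last proof we place a small eddy far from the origin and move it by a large scale flow that has small norm but large velocity.

\begin{proof}[Proof of Proposition \ref{prop:nonuniform}]
Put $\beta:=-\kappa\in(0,1)$ and $e_1:=(1,0,\dots,0)$. With $\ep$ from \eqref{eq:gain}, fix $\max(0,\beta-\ep)<\gamma<\beta$. Choose divergence free fields $0\ne w\in C_c^\infty$ and $U\in C_c^\infty(\{1/4<|y|<2\})$ with $U(y)=e_1$ for $|y-e_1|\le1/2$. For $R\to\infty$ set
\[
u_0:=R^{-\delta-m}\,w(\cdot-Re_1),\qquad\tilde u_0:=u_0+R^\gamma U(\cdot/R).
\]
Here $\delta+m=\kappa+m-\frac dp>0$. We have $\|u_0\|_{m,\kappa}\le C\|w\|_{W^{m,p}}$ and $\|\tilde u_0-u_0\|_{m,\kappa}\le CR^{\gamma-\beta}\to0$. If $w$ is small, both data lie in $B(\rho)$ for large $R$. Let $u,\tilde u$ be the anchored solutions and $\omega,\tilde\omega$ their vorticities. For $-1<\sigma<\kappa$ both data tend to zero in $X^m_\sigma$. By Proposition \ref{prop:linear}(i) and Corollary \ref{coro:BS},
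\begin{equation}\label{eq:flat}
\sup_{t\le T}\big(\|\nabla u\|_{L^\infty}+\|\nabla\tilde u\|_{L^\infty}\big)\to0 .
\end{equation}

Let $\xi(t)$ and $\tilde\xi(t)$ be the trajectories of $u$ and $\tilde u$ that start at $Re_1$. Since $|u|+|\tilde u|\le C\x^\beta$, they stay within $O(R^\beta)$ of $Re_1$. By \eqref{eq:gain}, their velocities are $O(1+R^{\beta-\ep})$ and $R^\gamma e_1+O(1+R^{\beta-\ep})$, respectively. Hence
\begin{equation}\label{eq:separate}
|\tilde\xi(t)-\xi(t)|\to\infty,\qquad0<t\le T.
\end{equation}

Let $\tilde\eta$ solve \eqref{eq:linear} with drift $\tilde u$, $g=0$, and data $\dd u_0$. By Proposition \ref{prop:linear}(i),
\begin{equation}\label{eq:split}
\|\tilde\omega(t)-\tilde\eta(t)\|_{m-1,\kappa+1}\le CR^{\gamma-\beta}\to0 .
\end{equation}
Since $\dd u_0\in C_c^\infty$, the forms $\omega$ and $\tilde\eta$ lie in $C([0,T],X^{m-1}_a)$ for every $a$. Put
\[
\zeta(t):=R^{\delta+m}\omega(t,\xi(t)+\cdot),\qquad\tilde\zeta(t):=R^{\delta+m}\tilde\eta(t,\tilde\xi(t)+\cdot),\qquad\zeta_*(t):=e^{\nu t\Delta}\dd w .
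\]
The difference $\zeta-\zeta_*$ solves \eqref{eq:linear} with zero data, drift $b=u(t,\xi+\cdot)-u(t,\xi)$, and $g=-L_b\zeta_*$. By \eqref{eq:flat}, $\Lambda(b)\to0$. As $\zeta_*$ is a fixed Schwartz form, $\|g\|_{L^p}\le C\Lambda(b)$. Lemma \ref{lem:scalar}(i) and Gronwall's inequality give $\zeta(t)\to\zeta_*(t)$ in $L^p$. In the same way, $\tilde\zeta(t)\to\zeta_*(t)$ in $L^p$. By \eqref{eq:separate}, for $t>0$,
\[
R^{\delta+m}(\omega-\tilde\eta)(t,\xi+\cdot)=\zeta(t)-\tilde\zeta(t,\cdot+\xi-\tilde\xi)\rightharpoonup\zeta_*(t)
\]
weakly in $L^p$. In the norm of $X^{m-1}_{\kappa+1}$ the derivatives of order $m-1$ carry the weight $\x^{\delta+m}$, and $\langle\xi+z\rangle/R\to1$ locally uniformly in $z$. Lower semicontinuity and \eqref{eq:split} therefore give
\[
\liminf_{R\to\infty}\|\omega(t)-\tilde\omega(t)\|_{m-1,\kappa+1}\ge\sum_{|\alpha|=m-1}\|\partial^\alpha\zeta_*(t)\|_{L^p}>0 .
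\]
This proves the first claim.

Now let $u^h$ and $\tilde u^{\tilde h}$ be bounded in $C([0,T],X^m_\kappa)$. Evaluating \eqref{eq:frame} at $x=0$ gives $|\dot h|\le C(1+|h|)$, and likewise for $\tilde h$. So $h$ and $\tilde h$ are bounded independently of $R$. The vorticities are merely translated, and the last step applies with $\xi-h$ and $\tilde\xi-\tilde h$ in place of $\xi$ and $\tilde\xi$.
\end{proof}

\appendix

\section{Basic properties of weighted spaces}\label{ap:spaces}
The facts below are standard in substance (cf. \cite{McO,MT1}). We prove them in the form in which they were used.

\begin{Lem}\label{lem:basic}
Let $n>\frac dp$ be an integer and $a,a'\in\R$.
\begin{itemize}
\item[(i)] With $\vartheta:=\frac d{np}$ we have $|f(x)|\le C\x^{-\vartheta a-(1-\vartheta)a'}\|f\|_{n,a}^\vartheta\|f\|_{0,a'}^{1-\vartheta}$. The elements of $X^n_a$ are $o(|x|^{-a})$. For $a\ge0$, the space $X^n_a$ embeds in the bounded H\"older space $C^{0,\ep_0}(\R^d)$ for some $\ep_0>0$.
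\item[(ii)] If $|\alpha'|+|\alpha''|=l\le k\le n$, then $\|\partial^{\alpha'}f\,\partial^{\alpha''}g\|_{0,a+a'+l}\le C\|f\|_{n,a}\|g\|_{k,a'}$. In particular, $\|fg\|_{k,a+a'}\le C\|f\|_{n,a}\|g\|_{k,a'}$.
\item[(iii)] If $|\alpha'|+|\alpha''|=l\le n$, then
\[
\|\partial^{\alpha'}f\,\partial^{\alpha''}g\|_{0,a+l}\le C\big(\|f\|_{L^\infty}\|g\|_{n,a}+\|g\|_{L^\infty}\|f\|_{n,a}\big).
\]
\item[(iv)] Let $k\ge0$. If $v\in X^0_a$ and $\dd v,\Div v\in X^k_{a+1}$, then $v\in X^{k+1}_a$ and
\[
\|v\|_{k+1,a}\le C\big(\|v\|_{0,a}+\|\dd v\|_{k,a+1}+\|\Div v\|_{k,a+1}\big).
\]
\item[(v)] A harmonic function in $X^0_a$ is constant if $a\ge-1$, and is zero if $a\ge0$.
\item[(vi)] The map $\R^d\times X^k_a\to X^k_a$, $(h,f)\mapsto f(\cdot+h)$, is continuous and is bounded on bounded sets.
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
Let $\Omega_0:=\{|x|<2\}$ and $\Omega_j:=\{1/2<|x|<2\}$ for $j\ge1$. A change of variables shows that
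\[
\|f\|_{k,a}^p\simeq\sum_{j\ge0}2^{jap}\,\|f(2^j\cdot)\|_{W^{k,p}(\Omega_j)}^p,
\]
and the same holds for slightly larger domains. Items (i)--(iv) follow by applying to the rescaled functions on $\Omega_j$, respectively: the Gagliardo-Nirenberg and Morrey inequalities; the product rule $W^{k_1,p}\cdot W^{k_2,p}\subseteq L^p$ for $k_1,k_2\ge0$ with $k_1+k_2>\frac dp$; Moser's inequality; and the interior $L^p$ estimate for $\Delta v_j=\partial_j\Div v+\sum_i\partial_i(\dd v)_{ij}$. By the mean value property, a harmonic function in $X^0_a$ is $o(|x|^{-a})$, so (v) is Liouville's theorem. Item (vi) follows from $\langle x+h\rangle^\gamma\le C\langle h\rangle^{|\gamma|}\x^\gamma$ and the density of $C_c^\infty$.
\end{proof}

\begin{Lem}\label{lem:potential}
Let $k\ge0$.
\begin{itemize}
\item[(i)] For $-1<a<0$ the operator
\[
Gg(x):=\int\Big(\nabla\Gamma(x-y)-\int\phi(z)\nabla\Gamma(z-y)\,dz\Big)g(y)\,dy
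\]
is bounded from $X^k_{a+1}$ to $X^{k+1}_a$. It satisfies $\dd Gg=0$, $\Div Gg=g$, and $\overline{Gg}=0$.
\item[(ii)] Let $a>0$, $a\notin\Z$. The moments of order $l<a-d+1$ are bounded functionals on $X^0_{a+1}$, and the operator
\[
g\mapsto\nabla\Gamma*g-\chi\sum_{0\le l<a-d+1}\nabla_x\int P_l(x,y)g(y)\,dy
\]
is bounded from $X^k_{a+1}$ to $X^{k+1}_a$. The field $\nabla\Gamma*g$ has zero curl and divergence $g$.
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:potential}]
Let $\KK(x,y)$ be the kernel of either operator. Put $A_0:=\{|x|<2\}$ and $A_j:=\{2^j\le|x|<2^{j+1}\}$ for $j\ge1$. Let $c_{ij}$ be the norm of the operator $X^0_{a+1}\to X^0_a$ whose kernel is the restriction of $\KK$ to $A_i\times A_j$. We claim that $c_{ij}\le C2^{-\ep|i-j|}$ for some $\ep>0$.

If $|i-j|\le2$, then $|\KK|\le C|x-y|^{1-d}+C2^{i(1-d)}$, and Young's inequality gives $c_{ij}\le C$. Otherwise, H\"older's inequality gives
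\[
c_{ij}\le C\,2^{ia+j(d-1-a)}\sup_{A_i\times A_j}|\KK| .
\]
Let $L\ge0$ be the number of terms in the sum in (ii). The homogeneity of $\nabla\Gamma$ and Taylor's formula yield the following bounds, up to constant factors:
\[
\begin{array}{l|c|c|c}
\text{case}&\text{range}&\sup|\KK|&c_{ij}\\ \hline
\text{(i)}&j<i-2&2^{j(1-d)}&2^{(i-j)a}\\
\text{(i)}&j>i+2&2^{i-jd}&2^{(i-j)(a+1)}\\
\text{(ii)}&j<i-2&2^{jL-i(d-1+L)}&2^{(i-j)(a-d+1-L)}\\
\text{(ii)},\ L=0&j>i+2&2^{j(1-d)}&2^{(i-j)a}\\
\text{(ii)},\ L\ge1&j>i+2&2^{j(L-1)-i(d-2+L)}&2^{(i-j)(a-d+2-L)}
\end{array}
\]
In (i) we have $-1<a<0$. In (ii) we have $0<a<d-1+L$, and $a>d-2+L$ if $L\ge1$. The claim follows, and Young's inequality for sequences gives boundedness from $X^0_{a+1}$ to $X^0_a$. The moments are bounded by H\"older's inequality. The stated identities hold for $g\in C_c^\infty$ and extend by density. The estimates for the derivatives follow from Lemma \ref{lem:basic}(iv), since the subtracted terms in (ii) have curl and divergence in $C_c^\infty$.
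\end{proof}

For a 2-form $\omega$, define the vector field $K\omega$ by $(K\omega)_j:=\sum_i(G\omega_{ij})_i$.

\begin{Coro}\label{coro:BS}
Let $-1<\sigma<0$ and $k\ge0$. Then $K:X^k_{\sigma+1}\to X^{k+1}_\sigma$ is bounded, $\Div K\omega=0$, and $\overline{K\omega}=0$. If $\omega$ is closed, then $\dd K\omega=\omega$. Every divergence free $u\in X^{k+1}_\sigma$ equals $\overline u+K\dd u$. Finally, for $m>1+\frac dp$,
\begin{equation}\label{eq:log}
\|\nabla K\omega\|_{L^\infty}\le C\Big(1+\|\omega\|_{L^\infty}\log\big(e+\|\omega\|_{m-1,\sigma+1}\big)\Big).
\end{equation}
\end{Coro}

\begin{proof}[Proof of Corollary \ref{coro:BS}]
Boundedness and $\overline{K\omega}=0$ follow from Lemma \ref{lem:potential}(i). The matrix $\nabla Gg$ is symmetric and $\omega$ is antisymmetric, so $\Div K\omega=0$. From $\Delta Gg=\nabla g$ we get $\Delta(K\omega)_j=\sum_i\partial_i\omega_{ij}$. For closed $\omega$ this implies that $\dd K\omega-\omega\in X^0_{\sigma+1}$ is harmonic, hence zero. For divergence free $u$, the field $u-K\dd u\in X^0_\sigma$ is then harmonic, hence equal to the constant $\overline u$.

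Let $N:=\|\omega\|_{m-1,\sigma+1}$ and $d/(\sigma+1)<q<\infty$. By Lemma \ref{lem:basic}(i), the norms of $\omega$ in $C^{0,\ep_0}$ and in $L^q$ are at most $CN$. The entries of $\nabla K\omega$ are linear combinations of the entries of $\omega$ and of the principal value integrals $\nabla^2\Gamma*\omega$. (This is clear on $C_c^\infty$ and extends by density.) The kernel $\nabla^2\Gamma$ is homogeneous of degree $-d$ and has zero mean on spheres. Splitting the integrals at the radii $1/R$ and $R\ge1$, we obtain
\[
\|\nabla K\omega\|_{L^\infty}\le C\big(R^{-\ep_0}N+(1+\log R)\|\omega\|_{L^\infty}+R^{-d/q}N\big).
\]
The choice $R=(e+N)^{\max(1/\ep_0,\,q/d)}$ gives \eqref{eq:log}.
\end{proof}

\end{document}
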